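\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}

\newcommand{\area}{\mathcal A}
\newcommand{\rilarea}{\overline{\mathcal A}}
\newcommand{\rilrilarea}{\overline{\overline{\mathcal A}}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\Suno}{{\mathbb S}^1}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}

\title{A short proof of the flat norm bound for the relaxed area
of $\Suno$-valued Sobolev maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a bounded Lipschitz open set $\Om\subset\R^2$ and $u\in W^{1,1}(\Om;\Suno)$,
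Bellettini, Scala and Scianna bounded the singular part of the relaxed Cartesian
area of $u$ by a flat norm of its distributional Jacobian. We give a short
self-contained proof, which uses no currents and rests on factorizing a map into
a $BV$ phase and finitely many vortices. The bound is obtained on every open subset
of $\Om$, so that their version of a conjecture of De Giorgi follows in a few lines.
\end{abstract}

\vspace{2mm}

\noindent {\bf AMS (MOS) 2020 Subject Classification:} 49J45, 49Q05, 46E35.

\section{Introduction}
Let $U\subset\R^2$ be open and bounded. The graph of a map $v\in C^1(U;\R^2)$ has area
$$
\area(v,U):=\int_U\sqrt{1+|\nabla v|^2+|Jv|^2}\,dx,\qquad Jv:=\det\nabla v,
$$
and this functional is extended to $u\in L^1(U;\R^2)$ by relaxation:
\begin{equation}\label{eq:relaxed}
\rilarea(u,U):=\inf\Big\{\liminf_{k\to+\infty}\area(v_k,U):\
v_k\in C^1(U;\R^2),\ v_k\to u\text{ in }L^1(U;\R^2)\Big\}.
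\end{equation}
Acerbi and Dal Maso \cite{ADM} proved that $\rilarea(u,\cdot)$ need not be subadditive,
as De Giorgi \cite{DG} had predicted. Its exact value is known for very few singular
maps, which motivates the search for upper bounds\footnote{More is known when
the approximating sequences are required to converge strictly in $BV$, see
\cite{BCS,CM,MS}.}.

We consider $W^{1,1}$ maps $u$ with values in the unit circle $\Suno$. The size of the
distributional Jacobian $\Det(\nabla u)$ is measured by
\begin{equation}\label{eq:flat}
\|\Det(\nabla u)\|_{{\rm flat},\alpha,U}:=\sup\big\{\langle\Det(\nabla u),\varphi\rangle:\
\varphi\in{\rm Lip}_0(U),\ \|\varphi\|_{\infty}\le1,\ \alpha\|\nabla\varphi\|_{\infty}\le1\big\},
\end{equation}
where $\alpha:=1/2$ and ${\rm Lip}_0(U)$ is the space of Lipschitz functions on $U$ with
zero boundary values. Our purpose is to give a short proof (Section \ref{sec:proof}) of
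the following estimate.

\begin{theorem}\label{teo:main}
Let $u\in W^{1,1}(\Om;\Suno)$, where $\Om\subset\R^2$ is open, bounded and Lipschitz.
Then, for every open set $U\subseteq\Om$,
\begin{equation}\label{eq:main}
\rilarea(u,U)\le\int_U\sqrt{1+|\nabla u|^2}\,dx+\|\Det(\nabla u)\|_{{\rm flat},\alpha,U}<+\infty.
\end{equation}
\end{theorem}

For $U=\Om$ this is the main result of Bellettini, Scala and Scianna
\cite[Theorem 1.1]{BSS}. By a further construction they also treat the complement in $\Om$
of a finite set\footnote{We follow the numbering of the arXiv version of \cite{BSS}.}
\cite[Theorem 7.4]{BSS}. For the map $x/|x|$ on the disc $B_r(0)$ the flat norm equals
$\min\{\pi,2\pi r\}$. The two values reflect two ways of removing a singularity, both present
in \cite{ADM}: the hole in the graph can be closed with a disc, or with a cylinder lying
over a segment. On small discs neither is optimal \cite{BES}.

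To recover a measure from $\rilarea(u,\cdot)$, De Giorgi \cite{DG} proposed the envelope
\begin{equation}\label{eq:envelope}
\rilrilarea(u,U):=\inf\Big\{\sum_{k=1}^{+\infty}\rilarea(u,A_k):\
A_k\subseteq\Om\text{ open},\ U\subseteq\bigcup_{k=1}^{+\infty}A_k\Big\}.
\end{equation}
Since $U$ is arbitrary in Theorem \ref{teo:main}, the description of this envelope in
\cite[Theorem 1.2 and Proposition 7.1]{BSS} requires no new construction
(Section \ref{sec:envelope}).

\begin{theorem}\label{teo:envelope}
With $\Om$, $u$ and $U$ as in Theorem \ref{teo:main},
$$
\rilrilarea(u,U)=\inf\big\{\rilarea(u,U\setminus C):\ C\subset U\text{ finite}\big\}
=\int_U\sqrt{1+|\nabla u|^2}\,dx.
$$
\end{theorem}

The only earlier proof of these results known to us is the one in \cite{BSS}. We keep its
outline: reduce to finitely many singularities, pair them optimally, and build a recovery
sequence. In \cite{BSS} the singularities are put in general position and in a standard
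form, the integer currents realizing the flat norm and their supports are analyzed, and
two liftings are glued along a system of cuts. We dispense with all of this by considering
the factorizations
$$
u=e^{i\theta}\prod_a\Big(\frac{x-a}{|x-a|}\Big)^{m_a},\qquad\theta\in BV,
$$
and the least value $c(u)$ of the mass of $D^s\theta$ plus $\pi\sum_{a\in U}|m_a|$.
Mollifying $\theta$ and cutting off near the points $a$ gives \eqref{eq:main} with $c(u)$
in place of the flat norm, whatever the shape of $U$ and of the jump set of $\theta$.
Moreover $c$ is subadditive under products, so the cost of a dipole is a pseudodistance
between its poles. Up to a normalization, a Kantorovich potential for this pseudodistance
satisfies all the constraints in \eqref{eq:flat}, and it bounds $c$ by the flat norm.

The individual tools are classical. Products of a phase and of vortices are standard in
Ginzburg--Landau theory \cite{BBH}. Liftings in $BV$ are used to compute relaxed energies
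under the $\Suno$ constraint in \cite{BMP} and, for the area, in \cite[Section 7]{BMS}.
Lemma \ref{lem:duality} is the duality for minimal connections of Brezis, Coron and Lieb
\cite{BCL}, see also \cite{Br}. We prove it by Rockafellar's cyclical monotonicity
argument \cite{Ro}, to which the recursion in \cite[Proposition 8.2]{BSS} is also related.
Lemma \ref{lem:density} is a form of a theorem of Bethuel and Zheng \cite{BZ}, proved with the
averaged projections of Hardt, Kinderlehrer and Lin \cite{HKL}. Both lemmas are proved in
full, so that only textbook facts are assumed.

Section \ref{sec:notation} contains the notation. The cost $c$ is compared with the flat
norm in Section \ref{sec:minimization}, on a class of maps whose density is shown in
Section \ref{sec:density}. Sections \ref{sec:proof} and \ref{sec:envelope} contain the
proofs of the two theorems.

\section{Notation and preliminaries}\label{sec:notation}
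We fix $\Om$ as in Theorem \ref{teo:main}, an open disc $B\supset\overline\Om$ and an
open set $U\subseteq\Om$. We identify $\R^2$ with $\mathbb C$, so that $\Suno$-valued maps can
be multiplied and divided, and write $\xi^\perp:=(-\xi_2,\xi_1)$. A function in
${\rm Lip}_0(U)$ is always extended by zero; the extension is Lipschitz on $\R^2$ and its
gradient vanishes a.e.\ outside $U$. The two terms in \eqref{eq:main} are abbreviated as
$$
\cV(u,U):=\int_U\sqrt{1+|\nabla u|^2}\,dx,\qquad
\cF(u,U):=\|\Det(\nabla u)\|_{{\rm flat},\alpha,U}.
$$
By \eqref{eq:relaxed} and a diagonal argument, $\rilarea(\cdot,U)$ is lower semicontinuous
in $L^1(U;\R^2)$.

\subsection{The distributional Jacobian}
For $u\in W^{1,1}(U;\Suno)$ let $j(u):=u_1\nabla u_2-u_2\nabla u_1$. Since $|u|=1$,
\begin{equation}\label{eq:j}
\nabla u=iu\,j(u),\qquad|\nabla u|=|j(u)|,\qquad j(uv)=j(u)+j(v).
\end{equation}
For $\theta\in BV_{\rm loc}$ we write $D\theta=\nabla\theta\,dx+D^s\theta$, with $D^s\theta$
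singular. By the chain rule \cite[Theorem 3.96]{AFP}, the absolutely continuous part of
$De^{i\theta}$ has density $ie^{i\theta}\nabla\theta$. Thus $j(e^{i\theta})=\nabla\theta$
whenever $e^{i\theta}\in W^{1,1}$.

The distributional Jacobian is defined by
$$
\langle\Det(\nabla u),\varphi\rangle:=\frac12\int_Uj(u)^\perp\cdot\nabla\varphi\,dx
\qquad\forall\varphi\in{\rm Lip}_0(U).
$$
As $|\nabla\varphi|\le2$ in \eqref{eq:flat}, for all $u,v\in W^{1,1}(U;\Suno)$ we have
\begin{equation}\label{eq:continuity}
\cF(u,U)\le\int_U|\nabla u|\,dx,\qquad
|\cF(u,U)-\cF(v,U)|\le\int_U|j(u)-j(v)|\,dx.
\end{equation}
The last integrand is at most $|\nabla u-\nabla v|+|u-v||\nabla u|$. Hence, by dominated
convergence, the last integral tends to $0$ as $v\to u$ in $W^{1,1}$.

\subsection{Vortices and dipoles}
The vortex at $a\in\R^2$ is the map $\omega_a(x):=(x-a)/|x-a|$. It belongs to
$W^{1,1}_{\rm loc}(\R^2;\Suno)$, and $j(\omega_a)=(x-a)^\perp/|x-a|^2$.

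For $p\ne n$ and $x$ outside the segment $\overline{pn}$, let $\theta_{p,n}(x)\in(-\pi,\pi)$
be the principal argument of $(x-p)/(x-n)$; this is the dipole map of
\cite[Definition 2.1]{BSS}. It is smooth off the segment, with locally integrable gradient
$j(\omega_p)-j(\omega_n)$, and has traces $\pi$ and $-\pi$ on the two sides of the segment.
Therefore
\begin{equation}\label{eq:dipole}
\frac{\omega_p}{\omega_n}=e^{i\theta_{p,n}},\qquad\theta_{p,n}\in BV_{\rm loc}(\R^2),
\qquad|D^s\theta_{p,n}|(\R^2)=2\pi|p-n|.
\end{equation}

\begin{Definition}[\textbf{The class $\cW$}]
We denote by $\cW$ the set of maps
\begin{equation}\label{eq:W}
w=e^{i\theta}\prod_{h=1}^N\frac{\omega_{p_h}}{\omega_{n_h}},
\end{equation}
where $\theta\in W^{1,1}_{\rm loc}(B)$, $N\ge1$, and $p_h,n_h$ are points of $\R^2$, not
necessarily distinct.
\end{Definition}

For such a map,
\begin{equation}\label{eq:det}
\langle\Det(\nabla w),\varphi\rangle=\pi\sum_{h=1}^N\big(\varphi(p_h)-\varphi(n_h)\big)
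\qquad\forall\varphi\in{\rm Lip}_0(U).
\end{equation}
Indeed, by \eqref{eq:j} the factors can be treated separately. We have
$\int(\nabla\theta)^\perp\cdot\nabla\varphi\,dx=0$, by mollifying $\theta$ and integrating by
parts. In polar coordinates $(\rho,t)$ centered at $a$,
$$
\frac12\int_{\R^2} j(\omega_a)^\perp\cdot\nabla\varphi\,dx
=-\frac12\int_0^{2\pi}\!\!\int_0^{+\infty}\partial_\rho\varphi\,d\rho\,dt=\pi\varphi(a).
$$

\section{A minimization problem for factorizations}\label{sec:minimization}

\begin{Definition}[\textbf{Cost}]
For $u\in W^{1,1}(U;\Suno)$, let $c(u)\in[0,+\infty]$ be the infimum of
$$
|D^s\theta|(B)+\pi\sum_{a\in Z\cap U}|m_a|
$$
over all $\theta\in BV_{\rm loc}(B)$, finite sets $Z\subset\R^2$ and integers $m_a$ such that
\begin{equation}\label{eq:factorization}
u=e^{i\theta}\prod_{a\in Z}\omega_a^{m_a}\qquad\text{a.e.\ in }U.
\end{equation}
\end{Definition}

Factorizations can be multiplied and inverted, and Sobolev phases cost nothing:
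\begin{equation}\label{eq:subadditive}
c(uv)\le c(u)+c(v),\qquad c(1/u)=c(u),\qquad
c(e^{i\theta})=0\ \text{ if }\theta\in W^{1,1}_{\rm loc}(B).
\end{equation}
To estimate $c$ we use the following duality. A pseudodistance is a finite nonnegative
symmetric function which vanishes on the diagonal and satisfies the triangle inequality.

\begin{lemma}[\textbf{Duality}]\label{lem:duality}
Let $d$ be a pseudodistance on $\R^2$ and let $p_h,n_h\in\R^2$, $h=1,\dots,N$. After a
permutation of the points $n_h$, there exists $\varphi:\R^2\to\R$ such that
$$
|\varphi(x)-\varphi(y)|\le d(x,y)\quad\forall x,y\in\R^2,\qquad
\varphi(p_h)-\varphi(n_h)=d(p_h,n_h)\quad\forall h.
$$
\end{lemma}

\begin{proof}
Order the points $n_h$ so that $\sum_hd(p_h,n_h)$ is minimal. For each finite sequence
of indices $\sigma=(h_1,\dots,h_\ell)$, $\ell\ge1$, the function
$$
\varphi_\sigma(x):=d(x,n_{h_1})+\sum_{s=1}^{\ell-1}d(p_{h_s},n_{h_{s+1}})
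-\sum_{s=1}^{\ell}d(p_{h_s},n_{h_s})
$$
is $1$-Lipschitz with respect to $d$. Setting $h_{\ell+1}:=h_1$, we have
$$
\varphi_\sigma(p_{h_\ell})=\sum_{s=1}^\ell\big(d(p_{h_s},n_{h_{s+1}})-d(p_{h_s},n_{h_s})\big)\ge0.
$$
For distinct $h_1,\dots,h_\ell$ this holds by minimality. If an index is repeated, the sum
splits into two shorter cyclic sums of the same kind, and we conclude by induction on $\ell$.

It follows that $\varphi_\sigma(x)\ge-\max_hd(x,p_h)$, so $\varphi:=\inf_\sigma\varphi_\sigma$
is finite and $1$-Lipschitz with respect to $d$. Placing an index $h$ in front of $\sigma$ gives
$$
\varphi(n_h)\le\varphi_{(h,\sigma)}(n_h)=\varphi_\sigma(p_h)-d(p_h,n_h).
$$
Taking the infimum over $\sigma$ we get $\varphi(p_h)-\varphi(n_h)\ge d(p_h,n_h)$, and
the Lipschitz bound forces equality.
\end{proof}

\begin{Proposition}[\textbf{Cost and flat norm}]\label{prop:flat}
If $w\in\cW$, then $c(w)\le\cF(w,U)$.
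\end{Proposition}

\begin{proof}
For $p,n\in\R^2$ set $d(p,n):=\frac1\pi c(\omega_p/\omega_n)$. We can factorize
$\omega_p/\omega_n$ with $\theta=0$, or as the pure phase \eqref{eq:dipole}. Denoting by
$\chi_U$ the characteristic function of $U$, these two choices give
\begin{equation}\label{eq:two_bounds}
d(p,n)\le\chi_U(p)+\chi_U(n),\qquad d(p,n)\le2|p-n|.
\end{equation}
By \eqref{eq:subadditive}, $d$ is a pseudodistance. Write $w$ as in \eqref{eq:W} and take
$\varphi$ from Lemma \ref{lem:duality}; permuting the points $n_h$ does not change $w$.
By the first bound in \eqref{eq:two_bounds}, $\varphi$ is constant outside $U$. We subtract
this constant, and the same bound then gives $|\varphi|\le1$. By the second bound,
$\varphi$ is $2$-Lipschitz. Thus $\varphi$ is admissible in \eqref{eq:flat}, and
\eqref{eq:subadditive} and \eqref{eq:det} yield
\[
c(w)\le\pi\sum_{h=1}^Nd(p_h,n_h)=\pi\sum_{h=1}^N\big(\varphi(p_h)-\varphi(n_h)\big)
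=\langle\Det(\nabla w),\varphi\rangle\le\cF(w,U).\qedhere
\]
\end{proof}

\section{A density result in $W^{1,1}(\Om;\Suno)$}\label{sec:density}
This is the only section where the regularity of $\partial\Om$ is used.

\begin{lemma}[\textbf{Density of $\cW$}]\label{lem:density}
Every $u\in W^{1,1}(\Om;\Suno)$ is the limit in $W^{1,1}(\Om;\R^2)$ of a sequence
$(w_k)\subset\cW$.
\end{lemma}

\begin{proof}
Let $P(y):=y/|y|$, so that $|\nabla P(y)|=1/|y|$.

\textit{Step 1: If $0$ is a regular value of $f\in C^\infty(\R^2;\R^2)$, then $P(f)\in\cW$.}
The set $Z$ of zeros of $f$ in $B$ is finite. Near each $a\in Z$ we have
$|\nabla(P(f))|\le|\nabla f|/|f|=O(|x-a|^{-1})$, because $\nabla f(a)$ is invertible. Let $m_a$
be the winding number of $P(f)$ on small circles around $a$. The map
$P(f)\prod_{a\in Z}\omega_a^{-m_a}$ is smooth in the punctured disc $B\setminus Z$. It has
winding number zero around each puncture, hence along every loop, and so it equals
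$e^{i\theta}$ with $\theta\in C^\infty(B\setminus Z)$. Near $a\in Z$ we have
$|\nabla\theta|=O(|x-a|^{-1})$; thus $\theta$ grows at most logarithmically there, and
$\theta\in W^{1,1}_{\rm loc}(B)$. Finally, a vortex $\omega_q$ with $q\notin\overline B$ has a
smooth lifting in $B$. After a smooth change of $\theta$ we may therefore insert factors
$\omega_q^{\pm1}$ in $P(f)=e^{i\theta}\prod_{a\in Z}\omega_a^{m_a}$ until it takes the form
\eqref{eq:W}.

\textit{Step 2: Approximation.} As $\Om$ is Lipschitz, there are $f_k\in C^\infty(\R^2;\R^2)$
converging to $u$ in $W^{1,1}(\Om;\R^2)$ and a.e.\ in $\Om$. Set
$E_k:=\{x\in\Om:|f_k(x)|<1/2\}$. Then $\chi_{E_k}\to0$ a.e., and so
$\eps_k:=\int_{E_k}|\nabla f_k|\,dx\to0$. Choose $r_k\in(0,1/4)$ with $r_k\to0$ and
$\eps_k/r_k\to0$. For every $y\in\R^2$, the mean of $b\mapsto|y-b|^{-1}$ over $B_r(0)$ is at
most $2/r$, its value for $y=0$. By Fubini's theorem, the points $b\in B_{r_k}(0)$ satisfying
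\begin{equation}\label{eq:average}
\int_{E_k}\frac{|\nabla f_k|}{|f_k-b|}\,dx\le\frac{2\eps_k}{r_k}
\end{equation}
form a set of positive measure. By Sard's theorem, this set contains a regular value $b_k$
of $f_k$.

The maps $w_k:=P(f_k-b_k)$ belong to $\cW$ by Step 1, and converge to $u$ a.e., hence in
$L^1(\Om;\R^2)$. By \eqref{eq:average}, $\int_{E_k}|\nabla w_k|\,dx\to0$. The matrices
$M_k:=\chi_{\Om\setminus E_k}(\nabla P)(f_k-b_k)$ are bounded by $4$ and converge a.e.\ to
$(\nabla P)(u)={\rm Id}-u\otimes u$. Therefore, as $|u|=1$,
\[
\chi_{\Om\setminus E_k}\nabla w_k=M_k\nabla f_k\longrightarrow({\rm Id}-u\otimes u)\nabla u=\nabla u
\qquad\text{in }L^1(\Om;\R^{2\times2}).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{teo:main}}\label{sec:proof}
We first turn a factorization into a recovery sequence.

\begin{Proposition}[\textbf{Cost and relaxed area}]\label{prop:area}
If $u\in W^{1,1}(U;\Suno)$, then $\rilarea(u,U)\le\cV(u,U)+c(u)$.
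\end{Proposition}

\begin{proof}
Consider any factorization \eqref{eq:factorization}, and set
$g:=\prod_{a\in Z}\omega_a^{m_a}$ and $m:=\sum_{a\in Z\cap U}|m_a|$. We must show that
\begin{equation}\label{eq:goal}
\rilarea(u,U)\le\cV(u,U)+|D^s\theta|(B)+\pi m.
\end{equation}

\textit{Step 1: If $\theta$ is smooth in $U$, then $\rilarea(u,U)\le\cV(u,U)+\pi m$.}
Fix a smooth nondecreasing function $\eta$, equal to $0$ on $[0,1/2]$ and to $1$ on
$[1,+\infty)$. For small $r>0$ the closed discs $\overline B_r(a)$, $a\in Z\cap U$, are
disjoint and contained in $U$, and
$$
|j(u)|\le\frac{|m_a|}{|x-a|}+K\qquad\text{in }B_r(a),
$$
with $K$ independent of $r$. Let $\eta_r(x):=\eta(|x-a|/r)$ in each of these discs and
$\eta_r:=1$ elsewhere. The maps $v_r:=\eta_ru$ are smooth in $U$ and tend to $u$ in
$L^1(U;\R^2)$ as $r\to0^+$. By \eqref{eq:j}, $\nabla v_r=u\,(\nabla\eta_r+i\eta_rj(u))$.
Since multiplication by $u(x)$ is a rotation,
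$$
|\nabla v_r|^2\le|\nabla\eta_r|^2+|\nabla u|^2,\qquad|Jv_r|\le\eta_r|\nabla\eta_r|\,|j(u)|.
$$
Using polar coordinates and $\int_0^1\eta\eta'\,dt=1/2$, we obtain
\begin{align*}
\area(v_r,U)&\le\cV(u,U)+\sum_{a\in Z\cap U}\int_{B_r(a)}
\Big(|m_a|\frac{\eta_r|\nabla\eta_r|}{|x-a|}+(1+K)|\nabla\eta_r|\Big)dx\\
&=\cV(u,U)+\pi m+O(r),
\end{align*}
and we let $r\to0^+$.

\textit{Step 2: The general case.} Let $\varrho_k$ be nonnegative mollifiers whose supports
shrink to the origin. For large $k$ the maps $u_k:=e^{i\theta*\varrho_k}g$ are defined in a
neighborhood of $\overline U$, and $u_k\to u$ in $L^1(U;\R^2)$. Since
$j(u)=\nabla\theta+j(g)$,
$$
j(u_k)-j(u)=\big((\nabla\theta)*\varrho_k-\nabla\theta\big)+(D^s\theta)*\varrho_k
\qquad\text{a.e.\ in }U.
$$
The first term tends to $0$ in $L^1(U;\R^2)$, and the $L^1$ norm of the second is at most
$|D^s\theta|(B)$. The function $\xi\mapsto\sqrt{1+|\xi|^2}$ is $1$-Lipschitz, so
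\eqref{eq:j} gives
$$
\limsup_{k\to+\infty}\cV(u_k,U)\le\cV(u,U)+|D^s\theta|(B).
$$
Now \eqref{eq:goal} follows from Step 1, applied to $u_k$, and the lower semicontinuity of
$\rilarea(\cdot,U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Let $w_k\to u$ be given by Lemma \ref{lem:density}. By Propositions \ref{prop:area} and
\ref{prop:flat},
$$
\rilarea(w_k,U)\le\cV(w_k,U)+c(w_k)\le\cV(w_k,U)+\cF(w_k,U).
$$
By the convergence in $W^{1,1}$ and \eqref{eq:continuity}, the right-hand side tends to
$\cV(u,U)+\cF(u,U)$, which is finite. The lower semicontinuity of $\rilarea(\cdot,U)$ gives
\eqref{eq:main}.
\end{proof}

\section{The countably subadditive interior envelope}\label{sec:envelope}

\begin{proof}[Proof of Theorem \ref{teo:envelope}]
For every open $A\subseteq\Om$ we have $\area(\cdot,A)\ge\cV(\cdot,A)$ on $C^1$ maps. Moreover
$\cV(\cdot,A)$ is $L^1$-lower semicontinuous on $W^{1,1}_{\rm loc}(A;\R^2)$, being the supremum of
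the functionals $v\mapsto\int_A(\psi_0+v\cdot{\rm div}\,\psi)\,dx$ over
$(\psi_0,\psi)\in C^1_c(A;\R\times\R^{2\times2})$ with $\psi_0^2+|\psi|^2\le1$. Hence
$\rilarea(u,A)\ge\cV(u,A)$. It follows that $\rilrilarea(u,U)\ge\cV(u,U)$, and that
$\rilarea(u,U\setminus C)\ge\cV(u,U)$ for every finite set $C$.

Conversely, fix $\eps>0$. By Lemma \ref{lem:density} there is a map $w$ of the form
\eqref{eq:W} with $\int_\Om|j(u)-j(w)|\,dx\le\eps$. Let $C$ consist of those points $p_h,n_h$
which lie in $U$. Formula \eqref{eq:det} on the open set $U\setminus C$ gives
$\cF(w,U\setminus C)=0$, so $\cF(u,U\setminus C)\le\eps$ by \eqref{eq:continuity}.
By Theorem \ref{teo:main},
$$
\rilarea(u,U\setminus C)\le\cV(u,U)+\eps.
$$
Next, choose an open set $A$ with $C\subset A\subseteq U$ and $\cV(u,A)\le\eps$. Theorem
\ref{teo:main} and \eqref{eq:continuity} give $\rilarea(u,A)\le2\eps$. Since $U\setminus C$
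and $A$ cover $U$, \eqref{eq:envelope} yields
$$
\rilrilarea(u,U)\le\rilarea(u,U\setminus C)+\rilarea(u,A)\le\cV(u,U)+3\eps.
$$
As $\eps$ is arbitrary, both equalities follow.
\end{proof}

\end{document}
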